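\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator*{\Res}{Res}

\title{Entanglement determines real-pole Pad\'e scale factors of every order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the particle-antiparticle entanglement acquired by a massive Dirac field between two static epochs of a universe whose scale factor is a Pad\'e approximant. Earlier work solved the order $(1,1)$, treated the order $(1,2)$ numerically, and concluded that higher orders hardly change the entanglement. We treat approximants of every order with real simple poles. We derive the complete large-momentum expansion of the Bogolubov coefficient for arbitrary mass. We then prove that the entanglement entropy of a single field, on any interval of momenta, determines the order and all the coefficients of the approximant, up to a shift of time. A genericity condition is needed only when the residues have mixed signs. No phase information is used, and $4N+3$ generic momenta suffice up to order $N$. The condition on the poles cannot be dropped: we exhibit different expanding $(1,2)$ universes with complex poles and identical entanglement.
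\end{abstract}

\section{Introduction}

An expanding universe creates pairs of particles \cite{Parker}, and the two members of each pair are entangled. This entanglement depends on the expansion history, so it has been proposed as a probe of that history (see \cite{review} for a review).

Most explicit results rest on hyperbolic tangent profiles, such as Duncan's \cite{Duncan}, which have two parameters: the amount and the rate of the expansion. Ball, Fuentes-Schuller and Schuller \cite{Ball} showed that these parameters can be estimated from the entanglement of a scalar field. Fuentes, Mann, Mart\'in-Mart\'inez and Moradi \cite{Fuentes} did the same for a Dirac field.

Luongo and Mancini \cite{LM} replaced the postulated profile by a Pad\'e approximant. They recovered Duncan's model at order $(1,1)$ and integrated the order $(1,2)$ numerically. From the comparison they concluded that, within observational bounds, higher orders have no significant effect on the entanglement. This leaves open whether entanglement records the higher Pad\'e coefficients at all.

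General inverse scattering does not answer the question. Schmidt and Floerchinger \cite{SF} recently obtained a unique reconstruction of regular, asymptotically static cosmologies from the particle number \emph{together with a phase}. Ageeva and Stepanov \cite{AS} showed that the spectrum of created gravitons fixes certain integrals of the geometry. The entropy depends only on the modulus of the Bogolubov coefficient, and the uniqueness theorems of one-dimensional phaseless scattering \cite{KS,Novikov} use additional information or interference data.

Here we prove that, for Pad\'e approximants with real simple poles, the entropy alone is enough. Under a nondegeneracy condition, which is automatic for positive residues, it determines the order $N$ and all $2N+1$ parameters that remain once the origin of time is fixed (Theorem \ref{main}). The two-parameter reconstruction of \cite{Fuentes} thus extends to every order. We also show that uniqueness fails within the $(1,2)$ family of \cite{LM} as soon as the poles become complex.

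The proof has two steps. At large momentum $k$, each pole contributes one wave to the Bogolubov coefficient, and the phase of that wave contains a term in $\ln k$. The coefficients of these logarithms are differences of Floquet exponents in imaginary time. We show that distinct Floquet exponents are linearly independent, so the logarithms identify the two poles behind each interference term. Continuation to complex time \cite{PK} and reduction to a confluent hypergeometric equation near a pole \cite{KKKT} are established techniques. It is also known that the formal spectral invariants of an analytic Hill operator fix its spectrum (see \cite{Novitskii}). To our knowledge, the independence statement and its use to recover the missing phase are new.

Section 2 introduces the scale factors and states the result. Section 3 contains the expansion and the proof. Section 4 deals with the $(1,2)$ approximant, and Section 5 discusses limitations. Two auxiliary computations are given in the appendices.

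\section{Pad\'e scale factors of arbitrary order}

We use conformal time, $ds^2=a(t)^2(dt^2-d\mathbf x^2)$. Following \cite{LM}, we take $a$ to be a real rational function of $\tau=e^{-\rho t}$, bounded for $0\le\tau\le\infty$. That reference has $\rho=1$, whereas we leave $\rho>0$ unknown. If the poles in $\tau$ are real and simple, they are negative. Partial fractions then give, for the effective mass $M=ma$,
\begin{equation}\label{pade}
M(t)=M_0+\sum_{j=1}^N\frac{r_j}{1+e^{-\rho(t-s_j)}},\qquad s_1<\dots<s_N,\quad r_j\in\mathbb R\setminus\{0\}.
\end{equation}
We call $N$ the \emph{order}, and
\begin{equation}
M_j=M_0+r_1+\dots+r_j
\end{equation}
the \emph{levels}. Thus $M(-\infty)=M_0$ and $M(+\infty)=M_N$. We say that $M$ is \emph{admissible} if
\begin{equation}\label{adm}
0\le M_0<M_N\qquad\text{and}\qquad |M_0|,\dots,|M_N|\ \text{are pairwise distinct}.
\end{equation}
The first condition describes a net expansion. The second is generic, and it follows from the first when all $r_j>0$. In particular, the $(N,N)$ and $(N-1,N)$ approximants of a nonconstant Stieltjes function of $\tau$ are admissible \cite{BGM}. So are the expanding $(1,1)$ model and the $(1,2)$ models considered in \cite{LM} (see Section 4).

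In $1+1$ dimensions, and for each helicity in $3+1$ dimensions, the rescaled Dirac mode of momentum $k>0$ obeys
\begin{equation}\label{dirac}
i\dot\psi=H\psi,\qquad H=k\sigma_3+M(t)\sigma_1 .
\end{equation}
The combinations $f^{(\pm)}=\psi_1\pm\psi_2$ satisfy $\ddot f^{(\pm)}+(k^2+M^2\pm i\dot M)f^{(\pm)}=0$, which is the form used in \cite{LM}.

Put $E_{in}=(k^2+M_0^2)^{1/2}$ and $E_{out}=(k^2+M_N^2)^{1/2}$. In either static region, let $u_+$ and $u_-$ be the unit vectors along $(k+E,M)^T$ and $(-M,k+E)^T$. They are eigenvectors of $H$ with eigenvalues $\pm E$. The Bogolubov coefficients are defined by the solution with
\begin{equation}\label{bog}
\psi\simeq e^{iE_{in}t}u_-^{in}\quad(t\to-\infty),\qquad
\psi\simeq\alpha\, e^{iE_{out}t}u_-^{out}+\beta\, e^{-iE_{out}t}u_+^{out}\quad(t\to+\infty).
\end{equation}
These plane waves are the leading terms of convergent, nonresonant Frobenius series in $e^{\pm\rho t}$. Hence \eqref{bog} also holds along horizontal lines of the complex $t$ plane, and $|\beta|^2$ is real analytic in $k>0$ and in the parameters of \eqref{pade}. The entanglement entropy of the mode is \cite{Fuentes,LM}
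\begin{equation}\label{entropy}
S(k)=-|\beta|^2\log_2|\beta|^2-(1-|\beta|^2)\log_2(1-|\beta|^2).
\end{equation}

\begin{theorem}\label{main}
Let $M$ and $\tilde M$ be admissible, with arbitrary orders $N,\tilde N$ and rates $\rho,\tilde\rho$. Suppose that $S(k)=\tilde S(k)$ on a set of momenta with an accumulation point in $(0,\infty)$. Then $\tilde M(t)=M(t-t_0)$ for some real $t_0$.
\end{theorem}

A shift of time never changes $S$, and $m$ and $a$ enter only through their product. The theorem therefore recovers everything that can be recovered.

The rescaling $(\rho,k,M_j,s_j)\to(1,k/\rho,M_j/\rho,\rho s_j)$ leaves $\beta$ unchanged. We set $\rho=1$ from now on, except where we determine $\rho$ itself.

\section{Entanglement from the Pad\'e approximant of order $N$}

Below, \emph{series} means a formal series in powers of $1/k$. A superscript $[n]$ denotes truncation after the term in $k^{-n}$.

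\subsection{Solutions of the Dirac equation at large momentum}

The ratio $w=\psi_2/\psi_1$ satisfies the Riccati equation
\begin{equation}\label{ric}
2kw-M+i\dot w+Mw^2=0 .
\end{equation}
It has the series solution $w(t,k)=\sum_{p\ge1}w_p(t)k^{-p}$, with
\begin{equation}\label{rec}
w_1=\frac M2,\qquad 2w_{p+1}=-i\dot w_p-M\sum_{q=1}^{p-1}w_qw_{p-q}.
\end{equation}
Each $w_p$ is a polynomial in $M$ and its derivatives. It is $2\pi i$-periodic, with poles only at $s_j+i\pi$ modulo $2\pi i$. Write $w^\pm=w(t,\pm k)$ and, on a simply connected domain free of poles, set
\begin{equation}\label{F}
F=\begin{pmatrix}1&w^-\\ w^+&1\end{pmatrix}\exp\Big[-i\int^t\diag(Mw^+,Mw^-)\,dt'\Big]=I+O(1/k).
\end{equation}
Then $Fe^{-ikt\sigma_3}$ solves \eqref{dirac} order by order.

Any other series $I+O(1/k)$ with this property equals $FC$, where $C$ is a constant diagonal series. Indeed, $C$ satisfies $i\dot C=k[\sigma_3,C]$, and induction on the order shows that its coefficients are diagonal and constant.

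Let $s_0=-\infty$ and $s_{N+1}=+\infty$. For $0\le j\le N$, choose $\xi\in(s_j,s_{j+1})$ and define the \emph{Floquet series}
\begin{equation}\label{ej}
e_j=k+\frac1{2\pi i}\int_\xi^{\xi+2\pi i}Mw^+\,dt .
\end{equation}
By Cauchy's theorem it does not depend on the choice of $\xi$, and
\begin{equation}\label{nu}
\nu_j:=\Res_{t=s_j+i\pi}Mw^+=e_j-e_{j-1}=O(1/k).
\end{equation}
Since $\det F$ is constant, $M(w^++w^-)=-i\partial_t\ln(1-w^+w^-)$. The right side has zero mean over a period, so $e_j$ is odd in $k$. The recursion \eqref{rec} also gives $\overline{w_p(\bar t)}=(-1)^{p+1}w_p(t)$. Hence $e_j$ and $\nu_j$ have real coefficients.

\subsection{Production of pairs}

We use expansions of the form $f\sim\sum_\lambda e^{ik\lambda}f_\lambda$. The sum runs over finitely many real $\lambda$, and each $f_\lambda$ is a series whose coefficients are polynomials in $\ln k$. The symbol $\sim$ means that truncation at any order $n$ leaves an error $o(k^{-n})$ as $k\to+\infty$. Such an expansion is unique, because a nonzero trigonometric sum does not tend to zero.

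\begin{proposition}\label{asym}
For every $M$ of the form \eqref{pade}, there are series $A_j=b_j+O(1/k)$, free of logarithms, such that
\begin{equation}\label{expansion}
e^{2\pi k}\beta(k)\sim\sum_{j=1}^NA_j\,e^{2iks_j}\,e^{-2i\nu_j\ln k},\qquad b_j=2\sinh\pi r_j .
\end{equation}
\end{proposition}

\begin{proof}
Put $t=s+i\pi$. Then $M=M_0+\sum_jr_j/(1-e^{-(s-s_j)})$ is real for real $s$, and has a simple pole of residue $r_j$ at $s_j$. We integrate along the real $s$ axis, passing below each pole on a semicircle of radius $1/k$. No pole lies between this contour and the real $t$ axis.

On the straight parts the propagator is unitary, and on each semicircle $\int\|H\|\,|ds|=O(1)$. All propagators along the contour are therefore bounded uniformly for large $k$. By Duhamel's formula, an approximate solution differs from the exact solution with the same initial value by at most a constant times the integrated norm of its residual. We use this repeatedly, with an arbitrary fixed truncation order $n$. Let $\hat\Psi=Fe^{-iks\sigma_3}$, with $F$ continued below the poles.

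\smallskip
\emph{(i) Between the poles.} On a compact interval free of poles, truncating $w^\pm$ in $\hat\Psi$ leaves a residual $O(k^{-n})$. So a solution with expansion $\hat\Psi v$ at one end has the expansion $\hat\Psi v$, with the same $v$, at the other end.

\smallskip
\emph{(ii) Normal form at a pole.} Put $x=s-s_j$ and $r=r_j$, and fix a disc $|x|\le\delta$ containing no other pole. We construct a series $G=\sum_pG_p(x)k^{-p}$ with coefficients holomorphic in the disc, and a constant series $R=\sum_pR_pk^{-p}$, such that $\psi=G\chi$ turns \eqref{dirac} into
\begin{equation}\label{model}
i\chi'=(k\sigma_3+R/x)\chi .
\end{equation}
We take $G_0=I$ and $R_0=r\sigma_1$. The conditions to be met are
\begin{equation}\label{Grec}
[\sigma_3,G_{p+1}]=iG_p'+\frac1x\sum_{q=0}^pG_{p-q}R_q-M\sigma_1G_p,\qquad p\ge0 .
\end{equation}
For $p=0$ the right side is $(r/x-M)\sigma_1$. It is holomorphic and off-diagonal, so it fixes the off-diagonal part of $G_1$.

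Now let $p\ge1$, and suppose that the lower orders and the off-diagonal part of $G_p$ are known. We require the diagonal part of $G_p$ to vanish at $x=0$, and set
\[
R_p=r[\sigma_1,G_p(0)]-\sum_{q=1}^{p-1}G_{p-q}(0)R_q .
\]
This removes the pole from the right side of \eqref{Grec}. The diagonal part of $G_p$ enters the diagonal part of that side only through $iG_p'$. One integration therefore determines it so that the right side is off-diagonal. Equation \eqref{Grec} then gives the off-diagonal part of $G_{p+1}$, which completes the induction.

Since $i(\ln\det G)'=-\tr R/x$ is holomorphic, $R$ is traceless. We write its diagonal part as $\mu\sigma_3$, where $\mu=O(1/k)$.

\smallskip
\emph{(iii) Crossing a pole.} Equation \eqref{model} depends on $x$ only through $z=kx$. Appendix A describes its fundamental solutions $Y_\pm(z;R)$. They have the expansion $\hat Y(z;R)e^{-iz\sigma_3}z^{-i\mu\sigma_3}$ along $\arg z=0$ and $\arg z=-\pi$ respectively, and
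\begin{equation}\label{stokes}
Y_-=Y_+\Sigma,\qquad\Sigma=\begin{pmatrix}1&\varsigma(R)\\0&1\end{pmatrix},\qquad\varsigma(r\sigma_1)=2\sinh\pi r,
\end{equation}
with $\varsigma$ holomorphic in $R$.

Consider $\Phi=G^{[n]}Y_-(kx;R^{[n]})$ on the part of the contour inside the disc. There $1\le|z|\le k\delta$ and $\mu^{[n]}\ln k\to0$, so $\Phi$ and $\Phi^{-1}$ are bounded. The residual of $\Phi$ is $O(k^{-n}/|x|)$, and its integral is $O(k^{-n}\ln k)$. Thus $\Phi$ gives the propagator from $x=-\delta$ to $x=\delta$ with that accuracy.

At $x=\pm\delta$ we insert the expansions of $Y_\pm$. The product
\[
F_j=G\,\hat Y(kx;R)\,x^{-i\mu\sigma_3}
\]
is a series $I+O(1/k)$ that contains no $\ln k$, and $F_je^{-iks\sigma_3}$ is a formal solution of \eqref{dirac}. By Section 3.1, $F_j=FC_j$ with $C_j=I+O(1/k)$ a constant diagonal series. One turn around $x=0$ multiplies the first column of $F_j$ by $e^{2\pi\mu}$, and that of $F$ by $e^{2\pi\nu_j}$. Hence $\mu=\nu_j$.

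To the order considered, $\Phi$ therefore equals $\hat\Psi\Lambda$ at $x=-\delta$ and $\hat\Psi\Lambda\Sigma$ at $x=\delta$, where $\Lambda=C_je^{iks_j\sigma_3}k^{-i\nu_j\sigma_3}$. Since $n$ is arbitrary, crossing the pole multiplies $v$ by
\begin{equation}\label{jump}
\Lambda\Sigma\Lambda^{-1}=\begin{pmatrix}1&B_j\,e^{2iks_j}k^{-2i\nu_j}\\0&1\end{pmatrix},\qquad
B_j=\varsigma(R)\frac{(C_j)_{11}}{(C_j)_{22}}=b_j+O(1/k).
\end{equation}

\smallskip
\emph{(iv) The static regions.} As $s\to-\infty$, each $w_p$ tends to a limit with error $O(e^{-|s|})$. The limiting series solves \eqref{ric} with constant mass. So $w^\pm$ tends to the expansion of $\pm M_0/(k+E_{in})$, and $k+Mw^+$ to that of $E_{in}$.

It follows that there is a constant series $c_-=1+O(1/k)$ with the following property. After truncation, $c_-$ times the second column of $\hat\Psi$ equals $e^{iE_{in}s}u_-^{in}+O(k^{1-n})$ at $s=-n\ln k$. The exact solution asymptotic to $e^{iE_{in}s}u_-^{in}$ satisfies the same estimate, because $\int_{-\infty}^{-n\ln k}|M-M_0|\,ds=O(k^{-n})$. The residual bound in (i) is uniform on the half-line, and we apply it on an interval of length $O(\ln k)$. This shows that the exact solution has the expansion $\hat\Psi\,(0,c_-)^T$ at any fixed $s<s_1$.

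In the same way, for $s>s_N$ the two outgoing solutions are represented by multiples of the two columns of $\hat\Psi$. Let $c_+=1+O(1/k)$ be the multiplier for $e^{-iE_{out}s}u_+^{out}$. The off-diagonal entries of the matrices \eqref{jump} add under multiplication. The coefficient of this outgoing wave therefore has the expansion
\[
\frac{c_-}{c_+}\sum_jB_je^{2iks_j}k^{-2i\nu_j}.
\]
By \eqref{bog} with $t=s+i\pi$, the same coefficient is exactly $\beta\,e^{\pi(E_{in}+E_{out})}$. Finally, $e^{\pi(2k-E_{in}-E_{out})}$ is a series $1+O(1/k)$, and \eqref{expansion} follows.
\end{proof}

In particular, for every order and every mass,
\begin{equation}\label{leading}
|\beta(k)|^2=4e^{-4\pi k}\Bigg[\Big|\sum_{j=1}^N\sinh(\pi r_j)\,e^{2iks_j}\Big|^2+O\Big(\frac{\ln k}k\Big)\Bigg].
\end{equation}
This leading term does not determine $M$. It is unchanged when the sequence of steps is reflected in time, and it has further ambiguities. For example, three equally spaced steps with $(b_1,b_2,b_3)=(1,5,6)$ or $(2,7,3)$ give the same leading term, because $|(1+2z)(1+3z)|=|(2+z)(1+3z)|$ for $|z|=1$. The logarithms in \eqref{expansion} will remove these ambiguities.

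\subsection{Independence of the Floquet series}

For complex $k$, let $D_j(k)$ be half the trace of the propagator of \eqref{dirac} from $\xi$ to $\xi+2\pi i$, with $\xi\in(s_j,s_{j+1})$. This \emph{discriminant} is an entire function of exponential type. At $k=0$ the Hamiltonians at different times commute, and the mean of $M$ over the segment is $M_j$. Hence
\begin{equation}\label{D0}
D_j(0)=\cosh2\pi M_j .
\end{equation}
Appendix B shows that, as $|k|\to\infty$ and uniformly in $\arg k$,
\begin{equation}\label{Dest}
D_j(k)=\cosh\big(2\pi e_j^{[n]}\big)+O\big(\eta\,e^{2\pi|\mathrm{Re}\,k|}\big),\qquad e_j^{[n]}=k+O(1/k).
\end{equation}
Here $\eta=|k|^{-n}$ if $n$ is fixed. If instead $n=\lfloor|k|/2K\rfloor$, with any sufficiently large constant $K$, then $\eta=e^{-c|k|}$ for some $c>0$.

\begin{lemma}\label{indep}
Consider finitely many pairs $(D_i,e_i)$ of a discriminant and its Floquet series, possibly coming from different functions \eqref{pade} with $\rho=1$. Equal discriminants have equal series. If the $D_i$ are pairwise distinct, the $e_i$ are linearly independent over $\mathbb Z$.
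\end{lemma}

\begin{proof}
The first statement follows from \eqref{Dest} with fixed $n$ and $k\to+\infty$. For the second, suppose that $\sum_{i=1}^p\ell_ie_i=0$ with nonzero integers $\ell_i$ and distinct $D_i$.

\smallskip
\emph{(i) The formal relation implies an exact one.} The Laurent polynomial
\begin{equation}\label{prod}
\prod_{\epsilon\in\{\pm1\}^p}\big(z_1^{\epsilon_1\ell_1}\cdots z_p^{\epsilon_p\ell_p}-1\big)
\end{equation}
is invariant under each inversion $z_i\to1/z_i$. It is therefore a polynomial $P$ in the variables $(z_i+z_i^{-1})/2$. By assumption, $P$ vanishes at the point $\big(\cosh2\pi e_i^{[n]}\big)_i$ for every $n$ and $k$.

Take $k$ imaginary and $n=\lfloor|k|/2K\rfloor$. That point then stays bounded, and \eqref{Dest} gives $P(D_1,\dots,D_p)=O(e^{-c|k|})$. By Carlson's theorem \cite[\S5.8]{Titchmarsh}, an entire function of exponential type that is $O(e^{-c|k|})$ on the whole imaginary axis vanishes identically. So $P(D_1,\dots,D_p)\equiv0$.

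For large $\mathrm{Re}\,k$ the functions $z_i=D_i+\sqrt{D_i^2-1}$ are holomorphic, and one factor of \eqref{prod} must vanish identically. Logarithmic differentiation gives
\begin{equation}\label{roots}
\sum_{i=1}^p\frac{\epsilon_i\ell_iD_i'}{\sqrt{D_i^2-1}}=0 .
\end{equation}

\smallskip
\emph{(ii) For $i\ne l$, the function $(D_i^2-1)(D_l^2-1)$ has a zero of odd order.} Otherwise it equals $Q^2$ with $Q$ entire. Consider the circles $|k|=q+\frac14$, with integer $q\to\infty$. On them $|\sinh2\pi k|$ and $|\cosh4\pi k|$ are bounded below by positive multiples of $e^{2\pi|\mathrm{Re}\,k|}$ and $e^{4\pi|\mathrm{Re}\,k|}$ respectively.

By \eqref{Dest} with $n=1$, we have $Q=\pm(1+o(1))\sinh^22\pi k$ there, with a constant sign on each circle. After changing the sign of $Q$ if necessary, the sign is $+$ on infinitely many circles. On those circles both $D_iD_l+Q$ and $D_i^2+D_l^2-1$ equal $(1+o(1))\cosh4\pi k$. The identity
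\[
(D_iD_l-Q)(D_iD_l+Q)=D_i^2+D_l^2-1
\]
then shows that $D_iD_l-Q\to1$ uniformly on them. By the maximum principle, $Q=D_iD_l-1$ everywhere. Substituting this back gives $(D_i-D_l)^2=0$, a contradiction.

\smallskip
\emph{(iii) Conclusion.} Among the nonempty subsums of \eqref{roots} that vanish identically, take a shortest one. No $D_i$ is constant, so it contains two terms $i\ne l$. Continue it analytically around a loop that encircles only the zero found in (ii). Each square root returns to itself up to sign, and exactly one of the roots $i,l$ changes sign. Adding the continued relation to the original one gives a shorter nonempty vanishing subsum, a contradiction.
\end{proof}

\subsection{From the entanglement entropy to the scale factor}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{entropy}, $S=\tilde S$ holds exactly at the zeros of the real analytic function
\begin{equation}\label{f}
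f=\big(|\beta|^2-|\tilde\beta|^2\big)\big(|\beta|^2+|\tilde\beta|^2-1\big).
\end{equation}
So one of the two factors vanishes for all $k>0$. It is the first, since $\beta$ and $\tilde\beta$ tend to zero at large $k$.

With $\rho$ restored, \eqref{leading} gives $\limsup_{k\to\infty}k^{-1}\ln|\beta|=-2\pi/\rho$. Hence $\rho=\tilde\rho$, and we set both equal to $1$. Since the $\nu_j$ are real, Proposition \ref{asym} yields
\begin{equation}\label{square}
e^{4\pi k}|\beta|^2\sim\sum_{j,l}A_j\bar A_l\;e^{2ik(s_j-s_l)}\,e^{-2i(\nu_j-\nu_l)\ln k}.
\end{equation}

\emph{Separating the terms.} Terms with different frequencies $s_j-s_l$ are separated by the uniqueness of the expansion. Terms with the same frequency but different series $\nu_j-\nu_l$ can be separated too. Indeed, suppose that $\sum_\omega c_\omega e^{-2i\omega\theta}=0$, where the $\omega$ are distinct series, the $c_\omega$ are series, and $\theta$ is an indeterminate standing for $\ln k$. Differentiation at $\theta=0$ gives $\sum_\omega c_\omega\omega^p=0$ for all $p\ge0$. The Vandermonde determinant is a nonzero series, so every $c_\omega$ vanishes.

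By \eqref{adm} and \eqref{D0}, the discriminants $D_0,\dots,D_N$ are distinct, and so are $\tilde D_0,\dots,\tilde D_{\tilde N}$. Lemma \ref{indep} now has two consequences. The distinct members of $\{e_j\}\cup\{\tilde e_j\}$ form a basis of the abelian group that they generate. Also, two of these series are equal exactly when their discriminants are equal, so $e_j=\tilde e_l$ implies $|M_j|=|\tilde M_l|$.

For $j>l$, equation \eqref{nu} gives
\begin{equation}\label{labels}
\nu_j-\nu_l=\begin{cases}e_{l+1}-2e_l+e_{l-1},&j=l+1,\\ e_j-e_{j-1}-e_l+e_{l-1},&j>l+1.\end{cases}
\end{equation}
Different pairs $(j,l)$ give different elements of the group. The terms of positive frequency in \eqref{square} therefore neither merge nor cancel. We conclude that the set of triples
\begin{equation}\label{triples}
\big\{(s_j-s_l,\ \nu_j-\nu_l,\ b_jb_l):\ j>l\big\}
\end{equation}
is the same for $M$ and $\tilde M$. It has $N(N-1)/2$ elements, so $\tilde N=N$.

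\emph{The case $N\ge2$.} The elements \eqref{labels} in which a coefficient $-2$ occurs are those with $j=l+1$. Each of them names an interior series $e_l$ and its two neighbours. They thus determine the sequence $e_0,\dots,e_N$ up to reversal. Reversal is excluded by $|M_0|<|M_N|$ and $|\tilde M_0|<|\tilde M_N|$. So $\tilde e_j=e_j$ for every $j$, and \eqref{triples} gives
\[
|\tilde M_j|=|M_j|,\qquad\tilde s_j-\tilde s_l=s_j-s_l,\qquad\tilde b_j\tilde b_l=b_jb_l\quad(j\ne l).
\]
In particular $\tilde M_0=M_0$, $\tilde M_N=M_N$ and $\tilde s_j=s_j+t_0$. Only the signs of the interior levels remain to be fixed.

For $N\ge3$, the products $b_jb_l$ determine the vector $(b_j)$, and hence $(r_j)$, up to a common sign. That sign is fixed by $\sum_jr_j=M_N-M_0>0$. For $N=2$ we have
\[
b_1b_2=2\cosh\pi(M_2-M_0)-2\cosh\pi(2M_1-M_0-M_2).
\]
So $(2M_1-M_0-M_2)^2$ is determined. Since $M_1^2$ is known and $M_0+M_2>0$, this fixes $M_1$.

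\emph{The case $N=1$.} The exact solution of Duncan's model \cite{Duncan}, in the form given in \cite[Eq.~(29)]{MRA}, is
\[
|\beta|^2=\frac{\sinh\pi(r_1+E_{out}-E_{in})\,\sinh\pi(r_1-E_{out}+E_{in})}{\sinh2\pi E_{in}\,\sinh2\pi E_{out}} .
\]
Hence $e^{4\pi k}|\beta|^2=b_1^2\,\big[1-\pi(M_0^2+M_1^2)/k+O(k^{-2})\big]$. This determines $M_1-M_0>0$ and $M_0^2+M_1^2$, and therefore also $M_0+M_1>0$.
\end{proof}

Once the order is bounded, finitely many modes suffice. The dimension count below follows an idea of Sontag \cite{Sontag}.

\begin{corollary}
Fix $N$. For Lebesgue almost every choice of $4N+3$ positive momenta, the entropies of these modes distinguish, up to a shift of time, all admissible $M$ of order at most $N$.
\end{corollary}

\begin{proof}
Normalize $s_1=0$. A pair of different admissible functions of given orders is then described by a parameter $y\in\mathbb R^d$, with $d\le4N+2$. By Theorem \ref{main}, the function $f(y,\cdot)$ in \eqref{f} does not vanish identically.

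Suppose that it vanishes at $k_1,\dots,k_{4N+3}$. Then each $k_i$ is a simple zero of some derivative $\partial_k^{n_i}f(y,\cdot)$. For fixed $(n_i)$, the implicit function theorem places such points $(y,k_1,\dots,k_{4N+3})$ in a manifold of dimension $d$. Its projection to $\mathbb R^{4N+3}$ has measure zero. There are only countably many choices of the orders and of $(n_i)$.
\end{proof}

\section{Entanglement from the $(1,2)$ Pad\'e approximant}

The two scale factors compared in \cite{LM} are
\begin{equation}\label{a12}
a_{(1,1)}=\frac{\beta_0+\beta'\tau}{1+\tau},\qquad a_{(1,2)}=\frac{\beta_0+\beta'\tau}{1+\tau+\beta_3\tau^2},\qquad\tau=e^{-t},
\end{equation}
with positive coefficients. The poles of $a_{(1,2)}$ are real for $\beta_3<1/4$ and complex for $\beta_3>1/4$.

\subsection{Real poles}

Let $\beta_3<1/4$ and $q_\pm=\frac12\big(1\pm\sqrt{1-4\beta_3}\big)$. Then $ma_{(1,2)}$ has the form \eqref{pade}, with
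\[
s_1=\ln q_-,\quad s_2=\ln q_+,\qquad M_0=0,\quad M_1=m\,\frac{\beta'-\beta_0q_-}{q_+-q_-},\quad M_2=m\beta_0 .
\]
If $M_1$ equals $M_0$ or $M_2$, the order drops to one. So admissibility fails only when $M_1=-M_2$, that is, when $\beta'=\beta_0(3q_--1)$. This requires $\beta_3>2/9$. The whole range $10^{-2}\le\beta_3\le10^{-1}$ selected in \cite{LM} is therefore covered by Theorem \ref{main}. For known $m$, the entropy determines $\beta_0$, $\beta'$ and $\beta_3$ in that range.

The two models in \eqref{a12} can now be compared analytically at both ends of the spectrum. At large $k$, and for $\beta_0>\beta'$, equation \eqref{leading} gives
\begin{equation}\label{ratio}
\frac{|\beta_{(1,2)}|^2}{|\beta_{(1,1)}|^2}=\frac{b_1^2+b_2^2+2b_1b_2\cos\big(2k\ln(q_+/q_-)\big)}{4\sinh^2\pi m(\beta_0-\beta')}+O\Big(\frac{\ln k}k\Big).
\end{equation}
The values used in \cite{LM} are $\beta_0=5$, $\beta'=1$, $\beta_3=0.05$ and $m=10^{-2}$. They give $r_1\approx0.823\,m$ and $r_2\approx4.177\,m$, and the leading term of \eqref{ratio} oscillates between about $0.70$ and $1.56$. The ratio of the entropies has the same leading term, since in both models $S=(1+o(1))\,4\pi k|\beta|^2/\ln2$.

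As $k\to0$, equation \eqref{dirac} becomes diagonal in the eigenbasis of $\sigma_1$, and $u_\pm^{out}$ tend to that basis. The limit commutes with $t\to\pm\infty$, because $M$ approaches its asymptotic values integrably. For $a_{(1,1)}$ we have $M_0>0$, so $u_-^{in}$ and $u_-^{out}$ have the same limit and $\beta\to0$. For $a_{(1,2)}$ we have $M_0=0$, so $u_-^{in}=(0,1)^T$ and $|\beta|^2\to1/2$. Hence
\[
\lim_{k\to0}S_{(1,1)}=0,\qquad\lim_{k\to0}S_{(1,2)}=1 .
\]
The closeness reported in \cite{LM} therefore cannot hold uniformly in $k$, however small $\beta_3>0$ is.

\subsection{Complex poles}

For $\beta_3>1/4$ uniqueness fails. The construction uses the classical B\"acklund transformation of the modified Korteweg--de Vries equation \cite{Wadati}. Isospectral cosmologies are also discussed in \cite{SF}.

\begin{proposition}\label{counter}
Let $\beta_3>1/4$ and $m,\beta_0>0$. The two functions $a_{(1,2)}$ with
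\begin{equation}\label{pair}
\beta'_\pm=2\beta_3\beta_0\pm\frac{\sqrt{4\beta_3-1}}{2m}
\end{equation}
are not time shifts of each other, but they give the same $S(k)$ for every $k>0$.
\end{proposition}

\begin{proof}
Put $\lambda=\sqrt{4\beta_3-1}$ and $\kappa=2m\beta_0\beta_3/\lambda$, and define $\vartheta(t)$ by $\tan(\vartheta/2)=\lambda/(1+2\beta_3\tau)$. Since $(1+2\beta_3\tau)^2+\lambda^2=4\beta_3(1+\tau+\beta_3\tau^2)$, the two effective masses are
\[
M_\pm=\kappa\sin\vartheta\pm\tfrac12\dot\vartheta .
\]
Let $H_\pm$ be the corresponding Hamiltonians, and set $\mathcal G=k\sigma_3+\kappa\sin\vartheta\,\sigma_1+i\kappa\cos\vartheta\,I$. Then
\[
H_+\mathcal G-\mathcal GH_-=\tfrac12\dot\vartheta\,\{\sigma_1,\mathcal G\}=\kappa\dot\vartheta\,(\sin\vartheta\,I+i\cos\vartheta\,\sigma_1)=i\dot{\mathcal G}.
\]
So $\mathcal G$ maps solutions for $M_-$ to solutions for $M_+$. In either static region it multiplies $u_\pm$ by $\pm E+i\kappa\cos\vartheta$, whose modulus is always $(k^2+\kappa^2)^{1/2}$. Hence $|\beta|$ is the same in both cases.

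A nontrivial shift of time rescales $\tau$ and moves the poles. The two functions are different and have the same poles, so they are not related by a shift.
\end{proof}

The scale factor $a_{(1,2)}$ is positive and strictly increasing in $t$ whenever $0<\beta'\le\beta_0$. Both members of \eqref{pair} satisfy this if $1/4<\beta_3<1/2$ and $m\beta_0$ is large enough. An example is $\beta_3=5/16$ and $m\beta_0=1$, with $m\beta'=3/8$ or $7/8$.

\section{Conclusions and outlook}

For admissible Pad\'e scale factors, the entanglement of one Dirac field records the order and every coefficient. The phase that general inverse scattering requires is not needed, because the logarithms in \eqref{expansion} label each interference term by the poles that produce it. In the $(1,2)$ family, pairs with identical entanglement appear as soon as $\beta_3$ exceeds $1/4$, the value at which the poles leave the real axis.

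Theorem \ref{main} concerns exact data and gives no stability estimate. Its proof uses analytic continuation and an exponentially small tail of the spectrum. Different scale factors can still have entropies that are close in absolute terms over a wide range of momenta, as observed in \cite{LM}. Determining the precision needed to resolve a given order is a natural next problem.

We have not treated multiple poles, nor residues of mixed sign for which two levels have the same modulus. For complex poles, it remains open whether B\"acklund transformations such as that of Proposition \ref{counter} account for all the ambiguity.

\appendix

\section{Properties of the confluent hypergeometric system}

Consider $i\,d\chi/dz=(\sigma_3+R/z)\chi$, where $R$ is traceless with diagonal part $\mu\sigma_3$. We use the following standard facts on an irregular singular point of rank one with distinct leading eigenvalues \cite{Wasow,Sibuya}.

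There is a unique formal solution $\hat Y(z;R)e^{-iz\sigma_3}z^{-i\mu\sigma_3}$ with $\hat Y=I+O(1/z)$, and the coefficients of $\hat Y$ are polynomials in $R$. There are unique solutions $Y_+$ and $Y_-$ having this expansion in the sectors $-\pi<\arg z<\pi$ and $-2\pi<\arg z<0$ respectively. They are holomorphic in $R$, and their expansions are locally uniform in $R$. On the overlap of the sectors $e^{-iz}$ is recessive, so $Y_-=Y_+\Sigma$ with $\Sigma$ of the form \eqref{stokes}.

It remains to compute $\varsigma$ at $R=r\sigma_1$, with $r$ real and nonzero. In this case the map $J\chi(z)=\sigma_1\chi(e^{-i\pi}z)$ sends solutions to solutions. We evaluate its trace in two bases.

Uniqueness gives $JY_-=Y_+\sigma_1$, and so $JY_+=Y_+\sigma_1\Sigma^{-1}$. Thus $\tr J=-\varsigma$. On the other hand, the Frobenius solutions are $\chi_\pm=z^{\mp ir}(v_\pm+O(z))$, with $\sigma_1v_\pm=\pm v_\pm$. They satisfy $J\chi_\pm=\pm e^{\mp\pi r}\chi_\pm$, so $\tr J=-2\sinh\pi r$. Hence $\varsigma(r\sigma_1)=2\sinh\pi r$.

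\section{Estimates for the discriminants}

We prove \eqref{Dest}. Choose $0<\delta\le1$ so that $M$ is holomorphic and bounded by $\bar M$ on the strip $|\mathrm{Re}\,t-\xi|<\delta$. Let $d=\delta-|\mathrm{Re}\,t-\xi|$. Cauchy's estimate on a circle of radius $d/(p+1)$ shows that $|g|\le Bd^{-p}$ implies $|\dot g|\le e(p+1)Bd^{-p-1}$.

Together with \eqref{rec} and $\sum_{q=1}^{p-1}q!\,(p-q)!\le(p+1)!$, this gives $|w_p|\le(e+\bar M)^p\,p!\,d^{-p}$ by induction. So on the line $\mathrm{Re}\,t=\xi$, for any $K\ge(e+\bar M)/\delta$,
\[
|w_p|\le K^pp!,\qquad|\dot w_p|\le K^{p+1}(p+1)! .
\]
If $p\le n\le|k|/2K$, then $|w_pk^{-p}|\le2^{1-p}K/|k|\le2^{-p}$. In particular $w^{[n]}=O(1/k)$, uniformly in $n$.

Inserting $w^{[n]}$ in \eqref{ric} leaves the residual
\[
i\dot w_nk^{-n}+M\sum_{\substack{p,q\le n\\ p+q\ge n}}w_pw_qk^{-p-q}.
\]
For fixed $n$ this is $O(|k|^{-n})$. For $n=\lfloor|k|/2K\rfloor$ it is $O(n^22^{-n})=O(e^{-c|k|})$. In both cases it is $O(\eta)$.

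Let $W$ be the first matrix in \eqref{F}, with $w^\pm$ truncated at order $n$. It is $2\pi i$-periodic and equals $I+O(1/k)$, so the substitution $\psi=W\phi$ does not change the discriminant. With $t=\xi+iy$, it gives
\[
\partial_y\phi=\big[\diag\big(k+Mw^{+[n]},\,-k+Mw^{-[n]}\big)+O(\eta)\big]\phi .
\]
The propagator of the diagonal part from $y$ to $y'>y$ is $O\big(e^{|\mathrm{Re}\,k|(y'-y)}\big)$. Over one period it equals $\exp\big(2\pi e_j^{[n]}\sigma_3\big)$, because $e_j$ is odd in $k$. By Gronwall's inequality, the remainder changes it by $O\big(\eta\,e^{2\pi|\mathrm{Re}\,k|}\big)$. Taking half the trace proves \eqref{Dest}.

\end{document}
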